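\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\MH}{\mathsf{MH}}
\newcommand{\PW}{\mathsf{PW}}
\newcommand{\PWB}{\mathsf{PW}_{\mathrm{Borel}}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
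\newcommand{\ch}{\mathsf{CH}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dec}{\operatorname{dec}}

\begin{document}

\title{Between pathways and Roitman's principle $\mathsf{MH}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barriga-Acosta, Brian and Dow proved that Roitman's Model Hypothesis $\MH$ yields a pathway, deduced that $\MH$ can fail, and asked whether $\MH$ is equivalent to the existence of a pathway. We show that a strict transfinite hierarchy lies between the two.
(1) For all possible values of $\bdd\le\dom<\cont$, it is consistent that there is a pathway but none closed under the Turing jump, so that $\MH$ fails.
(2) For countable ordinals $\nu<\mu$, the existence of a pathway eventually closed under each function of Baire class $\nu$ implies the same for class $\mu$ if and only if $\mu<\nu\cdot\w$.
(3) For every $n\geq1$, the form of $\MH$ with $\Sigma_n$-elementary submodels does not imply the form with $\Sigma_{n+1}$-elementary submodels.
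(4) The principle $\MH(\PP)$ does not guarantee that $\PP$ forces $\MH$.
\end{abstract}

\maketitle

\section{Introduction}

Many recursions of length $\cont$ go through under the sole assumption $\dom=\cont$. At each step the reals met so far are not a dominating family, and a function escaping them is all that the next step needs. Ketonen's construction of $P$-points \cite{Ketonen} is of this kind, as is Roitman's proof that the box product $\square(\w+1)^\w$ is paracompact \cite{Roitman1}.

Two principles make such arguments available when $\dom<\cont$. Each says that the reals are exhausted by an increasing chain of non-dominating sets, and they differ in how closed these sets must be. A \emph{pathway}, introduced by P.~E.~Cohen \cite{Cohen} to construct $P$-points, is a chain of Turing ideals. The \emph{Model Hypothesis} $\MH$, introduced by Roitman \cite{Roitman2} for the box product problem, asks for a chain of elementary submodels of $H(\w_1)$. Other closure requirements occur in the strong pathways of Fern\'andez-Bret\'on and Hru\v{s}\'ak \cite{FBH} and in the generalized pathways of \cite{FB}. Dow and Guzm\'an \cite{DG} recently used a related notion to obtain $P$-points in random models.

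Barriga-Acosta, Brian and Dow \cite{BBD} showed that $\MH$ gives a pathway, and that a pathway gives Roitman's principle $\Delta$ as well as a $P$-point. Hence $\MH$ fails in the models without $P$-points from \cite{Wimmers} and \cite{CG}. They also showed that side-by-side Sacks models contain no pathways, so that $\Delta$ and the existence of $P$-points together do not imply $\MH$. In all of these models $\MH$ fails for lack of a pathway, and Question~3.2 of \cite{BBD} asks whether it can fail in any other way.

We show that it can, and we measure the distance between the two principles. All the non-implications below are relative to the consistency of $\zfc$ alone.
\begin{enumerate}
\item For all possible values of $\bdd\le\dom<\cont$, it is consistent that there is a pathway while no pathway is closed under the Turing jump. In particular, the existence of a pathway implies neither $\MH$ nor the existence of a strong pathway.
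\end{enumerate}
The inequality $\dom<\cont$ cannot be dropped, since $\dom=\cont$ implies $\MH$. Result (1) is the first case of an exact classification. Let $\PW_\nu$ say that some pathway is eventually closed under each function of Baire class $\nu$.
\begin{enumerate}
\item[(2)] For countable ordinals $\nu<\mu$, $\PW_\nu$ implies $\PW_\mu$ if and only if $\mu<\nu\cdot\w$.
\end{enumerate}
These results are proved in Section~\ref{sec:borel}. Section~\ref{sec:proj} goes beyond the Borel hierarchy. Let $\MH_n$ be $\MH$ with ``elementary'' weakened to ``$\Sigma_n$-elementary.''
\begin{enumerate}
\item[(3)] The principles $\PW_\nu$ together do not imply $\MH_1$, and $\MH_n$ does not imply $\MH_{n+1}$ for any $n\ge1$. Thus no fixed amount of elementarity implies $\MH$.
\item[(4)] The principle $\MH(\PP)$ of \cite{BBD}, which ensures that a ccc poset $\PP$ forces a pathway, does not ensure that it forces $\MH$.
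\end{enumerate}
The last result answers Question~4.2 of \cite{BBD}.

Our constructions adapt several known tools. The forests of Section~\ref{sec:borel} and the proof of Lemma~\ref{lem:complement} are modelled on Miller's $\alpha$-forcing and its rank argument \cite{Miller}. Adding dominating reals along a directed set is an idea of Hechler \cite{Hechler}. Section~\ref{sec:proj} uses almost disjoint coding \cite{JS} and a variant of Stewart's forcing for adding a Kurepa tree (see \cite{JechTrees}). Projective coding along a ccc iteration goes back to Harrington \cite{Harrington}, and preparing the codes by a forcing that adds no reals is as in \cite{FFZ}.

\section{Pathways and $\MH$}

Call an increasing sequence $\seq{A_\alpha}{\alpha<\kappa}$ of sets \emph{slow} if its union includes $\w^\w$ and no $A_\alpha\cap\w^\w$ is a dominating family. A \emph{pathway} is a slow sequence of subsets of $\w^\w$, each closed under the join $\oplus$ and under Turing reducibility. The Model Hypothesis and its fragments, for $n\geq1$, are the following statements.
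\begin{itemize}
\item[$\MH$:] $H(\w_1)$ is the union of a slow sequence of elementary submodels of $(H(\w_1),\in)$.
\item[$\MH_n$:] $H(\w_1)$ is the union of a slow sequence of $\Sigma_n$-elementary submodels of $(H(\w_1),\in)$.
\end{itemize}
In \cite{BBD} the length of the sequence is a cardinal and no term dominates the next one. Every slow sequence has a cofinal subsequence of that kind, so the principles are the same.

The indices at which the members of a dominating family enter a slow sequence are cofinal in its length. So the length has cofinality at most $\dom$, and the pigeonhole principle gives the following.

\begin{lemma}\label{lem:pigeon}
If $\seq{A_\alpha}{\alpha<\kappa}$ is slow and $\seq{x_\xi}{\xi<\dom^+}$ is a sequence of reals, then $\set{\xi}{x_\xi\in A_\alpha}$ has size $\dom^+$ for all sufficiently large $\alpha$. \qed
\end{lemma}

For $\nu<\w_1$, a function $\Phi:\w^\w\to\w^\w$ is of \emph{Baire class $\nu$} if preimages of open sets are $\mathbf\Sigma^0_{\nu+1}$. A pathway \emph{absorbs} $\Phi$ if all its terms, from some point on, are closed under $\Phi$.
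\begin{itemize}
\item[$\PW_\nu$:] Some pathway absorbs every function of Baire class $\nu$.
\end{itemize}
We write $\PWB$ for the statement that some pathway absorbs every Borel function.

If $\Phi$ is continuous, there is a real $z$ with $\Phi(x)\le_T x\oplus z$ for all $x$. Thus $\PW_0$ just says that a pathway exists. If $\Phi$ is of class $1$, there is a $z$ with $\Phi(x)\le_T(x\oplus z)'$ for all $x$, and the jump is itself of class $1$. Thus $\PW_1$ says that there is a pathway whose terms are closed under the jump.

A $\Sigma_1$-elementary submodel $M$ of $H(\w_1)$ is closed under the functions that are $\Sigma_1$-definable from parameters in $M$. These include the join, the Turing functionals, and the Borel functions coded in $M$. Hence $\MH_1$ implies $\PWB$. Such an $M$ is also transitive, since it contains an enumeration of each of its nonempty members.

\begin{proposition}\label{prop:compose}
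If $1\le\nu<\w_1$ and $\mu<\nu\cdot\w$, then $\PW_\nu$ implies $\PW_\mu$.
\end{proposition}
\begin{proof}
It suffices to show that a pathway absorbing all functions of classes $\nu,\eta\ge1$ absorbs all functions of class $\nu+\eta$. For a countable sequence $\mathcal B$ of sets, let $\Psi_{\mathcal B}(x)\in2^\w$ record which of them contain $x$. If the sets are $\mathbf\Pi^0_\nu$, then $\Psi_{\mathcal B}$ is of class $\nu$. By induction on $\zeta\ge1$, every $\mathbf\Sigma^0_{\nu+\zeta}$ set is the preimage of a $\mathbf\Sigma^0_\zeta$ set under such a map: this is clear for $\zeta=1$, and at later steps one merges countably many sequences $\mathcal B$ into one.

Given $\Phi$ of class $\nu+\eta$, we can therefore write
$$\set{x}{\Phi(x)(n)=j}=\Psi_{\mathcal B}^{-1}\big[\textstyle\bigcup_kC_{n,j,k}\big],$$
with a single sequence $\mathcal B$ of $\mathbf\Pi^0_\nu$ sets and a family $\mathcal C=\langle C_{n,j,k}\rangle$ of $\mathbf\Pi^0_\eta$ sets. Then $\Phi(x)\le_T\Psi_{\mathcal C}(\Psi_{\mathcal B}(x))$ for all $x$.
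\end{proof}

Every $\PW_\nu$ is thus equivalent to $\PW_0$ or to some $\PW_{\w^\beta}$, and we have the following picture.
$$
\begin{array}{c}
\dom=\cont\ \Longrightarrow\ \MH\ \Longrightarrow\cdots\Longrightarrow\ \MH_2\ \Longrightarrow\ \MH_1\ \Longrightarrow\ \PWB\\[2mm]
\PWB\Longrightarrow\cdots\Longrightarrow\PW_{\w^2}\Longrightarrow\PW_\w\Longrightarrow\PW_1\Longrightarrow\PW_0\\[2mm]
\PW_0\ \Longrightarrow\ \Delta\text{ holds and $P$-points exist}
\end{array}
$$
For the first and last arrows, see \cite{BBD}. We shall prove that none of the arrows between $\MH$ and $\PW_0$ can be reversed.

\section{The failure of $\MH$ in the presence of pathways}\label{sec:borel}

\begin{theorem}\label{thm:A}
Assume $\gch$. Let $\kappa,\delta,\lambda$ be cardinals with $\kappa$ regular, $\w<\kappa\le\cf\delta$, $\delta<\lambda$ and $\cf\lambda>\w$. Let $\rho=\w^\beta$, where $0\le\beta<\w_1$. Then some ccc poset forces that
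\begin{itemize}
\item[$\circ$] $\bdd=\kappa$, $\dom=\delta$ and $\cont=\lambda$,
\item[$\circ$] a pathway of length $\dom$ absorbs all functions of Baire class $<\rho$, and
\item[$\circ$] $\PW_\rho$ fails, and hence so does $\MH$.
\end{itemize}
If $\kappa=\delta$, then $\gch$ can be weakened to $\lambda^{\aleph_0}=\lambda$.
\end{theorem}

Apart from $\delta<\lambda$, the conditions on $\kappa,\delta,\lambda$ are ones that $\bdd,\dom,\cont$ always satisfy. The last sentence shows that the separation can be forced over any ground model.

\begin{theorem}\label{thm:B}
It is consistent that $\PWB$ holds and $\MH_1$ fails.
\end{theorem}

One construction proves both theorems. We add reals $x_\xi$, and each pair $e=\{\xi,\eta\}$ determines a function $g_e$ that is Borel in $x_\xi\oplus x_\eta$. Any $\dom^+$ of the $x_\xi$ produce a dominating family of $g_e$'s. Nevertheless, all the $x_\xi$ lie in the first term of a pathway. The terms of this pathway come from suborders of the forcing that are not completely embedded in it.

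Fix the following data in the ground model $V$.
\begin{itemize}
\item[$\circ$] A well-founded poset $S$ of \emph{colors}, of size $\delta$, in which every countable set has a strict upper bound and no set of size $<\delta$ is cofinal.
\item[$\circ$] A cardinal $\lambda>\delta$ and a map $c:[\lambda]^2\to S$ such that the colors of the pairs from $Y$ are cofinal in $S$ whenever $Y\sub\delta^+$ has size $\delta^+$.
\item[$\circ$] For each $s\in S$, a countable ordinal $\rho_s$ of the form $\w^\beta$, $\beta\geq0$.
\end{itemize}

For each $s$, fix a countable well-founded forest $F_s$ as follows. It has roots $o_{n,m}$, for $n,m\in\w$, all of rank $\rho_s$. A node of rank $\nu+1$ has infinitely many children, all of rank $\nu$. The children of a node of limit rank $\nu$ form an $\w$-sequence whose ranks are positive, strictly increasing and cofinal in $\nu$. The nodes of rank $0$ are the leaves, and we identify the set of leaves with $\w$. For $e\in[\lambda]^2$ write $F_e=F_{c(e)}$.

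Two reals $x,y$ assign truth values to the nodes of $F_s$. A leaf $t$ is \emph{true} if $x(t)=y(t)=1$, and any other node is \emph{true} if none of its children is true. For a node of rank $\nu\ge1$, being true is a $\mathbf\Pi^0_\nu$ property of $(x,y)$.

Conditions will be finite sets of objects of three distinct kinds:
\begin{itemize}
\item[$\circ$] \emph{bits} $(\xi,t,i)$, with $\xi<\lambda$, $t\in\w$ and $i<2$;
\item[$\circ$] \emph{claims} $(e,t)$, with $e\in[\lambda]^2$ and $t\in F_e$ not a leaf;
\item[$\circ$] \emph{promises} $(e,\tau,N)$, with $e\in[\lambda]^2$, $\tau\in\N_{c(e)}$ and $N\in\w$.
\end{itemize}
The sets $\N_s$ are defined below. The color of a claim or promise is $c(e)$, and the rank of a claim is that of its node. Let $X_s$ consist of all bits, together with all claims and promises of color $<s$. Each $\tau\in\N_s$ will be a subset of $[X_s]^{<\w}\times\w\times\w$. For any set $\tau$ of such triples, write $p\vdash\tau(n)=j$ if $(q,n,j)\in\tau$ for some $q\sub p$.

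A set $p$ \emph{asserts} $(e,t)$ if it contains the claim $(e,t)$, or if $t$ is a leaf and $p$ contains $(\xi,t,1)$ for both $\xi\in e$. A \emph{condition} is a finite set $p$ of bits, claims and promises such that
\begin{itemize}
\item[(P1)] $p$ does not contain both $(\xi,t,0)$ and $(\xi,t,1)$;
\item[(P2)] $p$ does not assert both $(e,t)$ and $(e,t')$ when $t'$ is a child of $t$ in $F_e$;
\item[(P3)] if $p$ contains $(e,\tau,N)$ and $(e,o_{n,m})$ with $n\ge N$, then $p\vdash\tau(n)=j$ for some $j\le m$.
\end{itemize}
We define $\N_s$ by recursion on $s$. It consists of the countable sets $\tau\sub[X_s]^{<\w}\times\w\times\w$ with the following property.
\begin{itemize}
\item[$(*)$] For every $n$ and every condition $p$ whose promises all have color $<s$, there is a condition $r\supseteq p$ such that $r\setminus p\sub X_s$ and $r\vdash\tau(n)=j$ for some $j$.
\end{itemize}
This refers only to the sets $\N_{s'}$ with $s'<s$. Let $\PP$ be the set of all conditions, ordered by reverse inclusion.

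From now on, $J\in V$ denotes a downward closed proper subset of $S$. Put $\rho_J=\min\set{\rho_s}{s\notin J}$. For $\nu<\rho_J$, let $X_{J,\nu}$ consist of all bits, all claims and promises with color in $J$, and all claims of rank at most $\nu$. Thus $X_s=X_{J,0}$ when $J$ is $S_{<s}=\set{s'}{s'<s}$. Note that $X_{J,\nu}$ contains no promise, and no claim about a root, with color outside $J$.

\begin{lemma}\label{lem:drop}
If $p\sub r$ are conditions and $\nu<\rho_J$, then $p\cup(r\cap X_{J,\nu})$ is a condition.
\end{lemma}
\begin{proof}
Every subset of $r$ satisfies (P1) and (P2). Consider an instance of (P3) for a pair $e$. If $c(e)\in J$, the set $q\sub r$ that verifies it in $r$ is included in $X_{c(e)}\sub X_{J,\nu}$, and so has been kept. If $c(e)\notin J$, then the promise and the claim both belong to $p$, which satisfies (P3).
\end{proof}

\begin{lemma}\label{lem:names}
A countable $\tau\sub[X_s]^{<\w}\times\w\times\w$ belongs to $\N_s$ if and only if, for each $n$, the set $\set{r\in\PP}{r\vdash\tau(n)=j\text{ for some }j}$ is dense.
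\end{lemma}
\begin{proof}
Density implies $(*)$ by Lemma~\ref{lem:drop}. Conversely, assume $(*)$ and fix $p\in\PP$ and $n$. Delete from $p$ the promises whose color is not $<s$. The result $p^-$ is a condition, because the remaining instances of (P3) are verified by subsets of $X_s$. Apply $(*)$ to $p^-$ to get $r$. The set $p\cup r$ has the same bits and claims as $r$, so only (P3) for the deleted promises needs checking. If $(e,\tau',N)$ was deleted, then $r\setminus p^-$ contains no claim about $e$, so these instances already occur in $p$. Thus $p\cup r$ is a condition, as required.
\end{proof}

\begin{lemma}\label{lem:ccc}
If $\theta$ is regular and uncountable, every $\theta$-sequence in $\PP$ has a subsequence of $\theta$ pairwise compatible terms. In particular, $\PP$ is ccc.
\end{lemma}
\begin{proof}
Let the support of $p$ be the finite set of those $\xi$ that are the first coordinate of a bit in $p$, or belong to the first coordinate of a claim or promise in $p$. Pass to a subsequence whose supports form a $\Delta$-system with root $R$. There are only countably many bits with $\xi\in R$ and claims with $e\sub R$, so we may assume that all terms contain the same ones.

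Let $p,p'$ be two of the terms. Every bit or claim of $p'$ that concerns only indices in the support of $p$ belongs to $p$, and vice versa. This gives (P1) for $p\cup p'$. If the claim $(e,t)$ in an instance of (P2), or the promise in an instance of (P3), lies in $p$, then $e$ is included in the support of $p$, so the whole instance lies in $p$. The same holds for $p'$. Hence $p\cup p'$ is a condition.
\end{proof}

Let $G$ be $\PP$-generic over $V$, and put $x_\xi(t)=i$ when $(\xi,t,i)\in\bigcup G$. An undecided bit can always be given the value $0$, so $x_\xi\in2^\w$. The $x_\xi$ are distinct, since $(\xi,t,1)$ and $(\eta,t,0)$ can be added at any unused leaf $t$. For $e=\{\xi,\eta\}$, truth in $F_e$ refers to $x_\xi,x_\eta$, and we define
$$g_e(n)=\min\set{m}{o_{n,m}\text{ is true in }F_e}.$$

\begin{lemma}\label{lem:truth}
\begin{enumerate}
\item A node $t\in F_e$ is true if and only if some condition in $G$ asserts $(e,t)$.
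\item Fix $e,n,k$. If $p$ contains no claim of the form $(e,o_{n,m})$, then some extension of $p$ forces that $g_e(n)$ is defined and exceeds $k$.
\end{enumerate}
Consequently every $g_e$ is a total function.
\end{lemma}
\begin{proof}
Call a node of $F_e$ \emph{fresh} for $p$ if neither it nor any of its children occurs in a bit or claim of $p$. Almost all roots are fresh, and so are almost all children of any given node.

Suppose that $t$ is not a leaf and $(e,t)\notin p$. Take a fresh child $t'$ of $t$. Add to $p$ the claim $(e,t')$ or, if $t'$ is a leaf, the two bits that assert it. No other assertion is created and no root is claimed, so the result is a condition. Call this step \emph{refuting} $(e,t)$. By genericity and (P2), a non-leaf is asserted in $G$ exactly when none of its children is. Now (1) follows by induction on rank.

For (2), apply Lemmas~\ref{lem:names} and~\ref{lem:drop} once for each promise $(e,\tau,N)\in p$. This gives a condition $r\supseteq p$ with $r\setminus p\sub X_{c(e)}$, and numbers $j_\tau$ with $r\vdash\tau(n)=j_\tau$. The claims and promises about $e$ in $r$ are those in $p$. Choose $m$ larger than $k$ and all the $j_\tau$, with $o_{n,m}$ fresh for $r$. Then $r\cup\{(e,o_{n,m})\}$ is a condition. After refuting $(e,o_{n,m'})$ for each $m'<m$, we have a condition forcing $g_e(n)=m$.
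\end{proof}

A \emph{$(J,\nu)$-code} is a set $\tau\in V$ with $\tau\sub[X_{J,\nu}]^{<\w}\times\w\times\w$. Its value is $\tau[G]=\set{(n,j)}{\bigcup G\vdash\tau(n)=j}$, which need not be a function. Define
$$A_J=\w^\w\cap\set{\tau[G]}{\tau\text{ is a $(J,\nu)$-code for some }\nu<\rho_J}.$$
Clearly $A_J\sub A_{J'}$ when $J\sub J'$.

\begin{lemma}\label{lem:ideal}
The set $A_J$ is closed under joins and Turing reducibility. If $c(e)\in J$, then $g_e\in A_J$. If $c(e)\notin J$, then no member of $A_J$ dominates $g_e$.
\end{lemma}
\begin{proof}
A code for a join is obtained by interleaving two codes. Suppose that $f=\tau[G]\in A_J$ and that a Turing machine computes $f'\in\w^\w$ from the oracle $f$. Collect the triples $(q_0\cup\dots\cup q_{l-1},n,j)$ for which there is a $\sigma\in\w^l$ such that $(q_k,k,\sigma(k))\in\tau$ for all $k<l$, and the machine outputs $j$ on input $n$ with the finite oracle $\sigma$. This is a code for $f'$.

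By Lemma~\ref{lem:truth}, $g_e(n)=m$ exactly when $\bigcup G$ contains $(e,o_{n,m})$ and asserts a child of $o_{n,m'}$ for each $m'<m$. If $c(e)\in J$, this is witnessed by a finite subset of $X_{J,0}$. So $g_e\in A_J$.

Now let $c(e)\notin J$ and let $\tau$ be a $(J,\nu)$-code, $\nu<\rho_J$. Suppose $p$ forces that $\tau[\dot G]\in\w^\w$ and that $\dot g_e(n)\le\tau[\dot G](n)$ for all $n\ge N$. Choose $n\ge N$ so that $p$ has no claim $(e,o_{n,m})$. There are $r\supseteq p$ and $j$ with $r\vdash\tau(n)=j$. The condition $p\cup(r\cap X_{J,\nu})$ still forces $\tau[\dot G](n)=j$, and it still has no claim $(e,o_{n,m})$. By Lemma~\ref{lem:truth} it has an extension forcing $\dot g_e(n)>j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dominate}
The following hold in $V[G]$.
\begin{enumerate}
\item For every $f\in\w^\w$ there is a color $s=s_f$ such that $f\in A_{S_{<s}}$, and $f\le^*g_e$ whenever $c(e)\ge s$.
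\item If $Y\sub\delta^+$ has size $\delta^+$, then $\set{g_e}{e\in[Y]^2}$ is dominating.
\item $\dom=\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\dot f$ name $f$ and be forced to lie in $\w^\w$. For each $n$ choose a maximal antichain deciding $\dot f(n)$. Let $\tau$ consist of the triples $(q,n,j)$ such that $q$ is in the $n$th antichain and forces $\dot f(n)=j$. Then $\tau$ is countable and $\tau[G]=f$. For some $s$, all these $q$ are included in $X_s$, so $f\in A_{S_{<s}}$.

Let $c(e)\ge s$. By Lemma~\ref{lem:names}, $\tau\in\N_{c(e)}$. The promise $(e,\tau,N)$ can be added to any given condition if $N$ is large enough, so some such promise is in $\bigcup G$. If $n\ge N$ and $g_e(n)=m$, then $(e,o_{n,m})\in\bigcup G$, and (P3) gives $f(n)\le m$.

(2) Suppose $p$ forces that $\dot Y$ is an unbounded subset of $\delta^+$, and let $s\in S$. For $\delta^+$ many $\xi$ there is an extension $p_\xi$ of $p$ forcing $\xi\in\dot Y$. By Lemma~\ref{lem:ccc} we may take these to be pairwise compatible. By the choice of $c$, two of the indices form a pair $e$ with $c(e)\ge s$, and then some extension of $p$ forces $e\sub\dot Y$. So the colors of the pairs from $Y$ are cofinal, and (1) applies.

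(3) Choosing one $g_e$ for each color in the range of $c$ gives a dominating family, so $\dom\le\delta$. By Lemma~\ref{lem:ideal},
\begin{equation}\tag{$\dagger$}
g_e\le^*f\quad\text{implies}\quad c(e)<s_f.
\end{equation}
Hence, if $D$ is dominating, $\set{s_f}{f\in D}$ is cofinal in $S$. By the ccc, this set is covered by a subset of $S$ of size at most $|D|$ in $V$. So $|D|\ge\delta$.
\end{proof}

The lemmas so far suffice when every $\rho_s$ is $1$. For higher Baire classes we need to know that a negation costs only one unit of rank. A \emph{$(J,\nu)$-event} is a set $D\in V$ with $D\sub[X_{J,\nu}]^{<\w}$. It \emph{occurs} if one of its members is included in $\bigcup G$.

\begin{lemma}\label{lem:complement}
Suppose $\nu+1<\rho_J$. For every $(J,\nu)$-event $D$ there is a $(J,\nu+1)$-event $D'$ such that $\PP$ forces exactly one of $D,D'$ to occur.
\end{lemma}
\begin{proof}
Let $D'$ be the set of conditions included in $X_{J,\nu+1}$ that have no extension including a member of $D$. The two events cannot both occur. Suppose that $D$ does not occur, and fix $p\in G$ with no extension including a member of $D$.

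Call $(e,t')$ \emph{exposed} if $\rk t'\le\nu$ and $p$ contains a claim $(e,t)$ such that $t'$ is a child of $t$ and $\rk t>\nu+1$. Such a $t$ has limit rank. Hence only finitely many pairs are exposed, and their nodes are not leaves. Each of these nodes is false and so has a true child. Choose $p_1\supseteq p$ in $G$ that asserts, for each exposed $(e,t')$, some $(e,t'')$ with $t''$ a child of $t'$. By Lemma~\ref{lem:drop}, $p^*=p_1\cap X_{J,\nu+1}$ is a condition, and it makes the same assertions $(e,t'')$. We show that $p^*\in D'$.

If not, some condition $r\supseteq p^*$ includes a member of $D$. By Lemma~\ref{lem:drop} we may assume $r\setminus p^*\sub X_{J,\nu}$. Then
$$(p\cup r)\cap X_{J,\nu+1}=r.$$
We contradict the choice of $p$ by showing that $p\cup r$ is a condition. The displayed equation gives (P1), and it gives (P2) and (P3) for pairs with color in $J$. Let $c(e)\notin J$. All promises and root claims about $e$ in $p\cup r$ belong to $p$, so (P3) holds. Suppose finally that $p\cup r$ asserts $(e,t)$ and $(e,t')$, where $t'$ is a child of $t$. If $\rk t\le\nu+1$, then $r$ asserts both, which is impossible. So $\rk t>\nu+1$ and $(e,t)\in p$. If $\rk t'>\nu$, then $(e,t')\in p\cup p^*$, and $p_1$ violates (P2). If $\rk t'\le\nu$, then $(e,t')$ is exposed and belongs to $r$, and $r$ violates (P2).
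\end{proof}

\begin{lemma}\label{lem:pathway}
There is an increasing sequence $\seq{J_\alpha}{\alpha<\delta}$ with union $S$ such that $\seq{A_{J_\alpha}}{\alpha<\delta}$ is a pathway in which no term dominates the next. If $\mu<\rho_{J_\alpha}$ for some $\alpha$, this pathway absorbs every function of Baire class $\mu$ in $V[G]$.
\end{lemma}
\begin{proof}
Enumerate $S$ in type $\delta$ in $V$, and choose pairs $e_\alpha$ recursively. Let $J_\alpha$ be the downward closure of $\set{c(e_\gamma)}{\gamma<\alpha}$, which is a proper subset of $S$. Choose $e_\alpha$ with color outside $J_\alpha$ and above the $\alpha$th element of $S$. The first assertion follows from Lemmas~\ref{lem:ideal} and~\ref{lem:dominate}(1).

Let $\tau$ be a $(J,\nu)$-code, let $1\le\zeta$ and $\nu+\zeta<\rho_J$, and let $B$ be a $\mathbf\Sigma^0_\zeta$ set coded in $V$. We claim that there is a $(J,\nu+\zeta)$-event $D_B$ for which it is forced that, if $\tau[\dot G]\in\w^\w$, then $\tau[\dot G]\in B$ exactly when $D_B$ occurs. For open $B$, take the unions $q_0\cup\dots\cup q_{l-1}$ with $(q_k,k,\sigma(k))\in\tau$ for $k<l$, where $\sigma\in\w^l$ determines a basic open subset of $B$. For $\zeta>1$, $B$ is a countable union of complements of sets $B_k$ of lower additive class. By induction in $V$ and Lemma~\ref{lem:complement}, we may take $D_B=\bigcup_k(D_{B_k})'$.

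Every pathway absorbs the continuous functions, so let $\Phi\in V[G]$ be of class $\mu\ge1$. Let $U$ be the standard universal $\mathbf\Sigma^0_{\mu+1}$ set, which is coded in $V$. There is a real $z$ such that $\Phi(x)(n)=j$ exactly when $(z,x,n,j)\in U$. Let $J=J_\alpha$, with $\alpha$ so large that $z\in A_J$ and $\mu<\rho_J$, and let $x\in A_J$. Then $z\oplus x=\tau[G]$ for some $(J,\nu)$-code $\tau$. As $\rho_J$ is infinite and additively indecomposable, $\nu+\mu+1<\rho_J$. Apply the claim to the sets $B_{n,j}=\set{z'\oplus x'}{(z',x',n,j)\in U}$. The code $\set{(q,n,j)}{q\in D_{B_{n,j}}}$ has value $\Phi(x)$, so $\Phi(x)\in A_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\rho_s=\rho$ for all $s$, and use the same forest for all colors. It is enough to define $c$ on $[\delta^+]^2$.

If $\kappa=\delta$, let $S=\delta$. Fix injections $\iota_\eta:\eta\to\delta$ for $\eta<\delta^+$, and put $c(\{\xi,\eta\})=\iota_\eta(\xi)$ for $\xi<\eta$. A set $Y\sub\delta^+$ of size $\delta^+$ has an element with $\delta$ predecessors in $Y$, so $c$ is as required. If $\kappa<\delta$, let $S$ be a well-founded cofinal subset of $([\delta]^{<\kappa},\sub)$. It has size and cofinality $\delta$, by $\gch$. Erd\H{o}s, Hajnal and Rado \cite{EHR} proved from $2^\delta=\delta^+$ that some map $[\delta^+]^2\to\delta^+$ takes every value on the pairs from each set of size $\delta^+$. Compose such a map with a surjection onto $S$ to get $c$. In both cases, $\kappa$ is the least size of an unbounded subset of $S$.

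By induction $|\N_s|\le\lambda^{\aleph_0}=\lambda$ for all $s$, so $|\PP|=\lambda$. As the $x_\xi$ are distinct, $\cont=\lambda$ in $V[G]$. We know that $\dom=\delta$. If $D\sub\w^\w$ has size $<\kappa$, then $\set{s_f}{f\in D}$ is bounded in $S$ by the ccc, and so some $g_e$ bounds $D$. On the other hand, $\kappa$ pairs with an unbounded set of colors give an unbounded set of $g_e$'s, by $(\dagger)$. So $\bdd=\kappa$.

Lemma~\ref{lem:pathway} supplies the pathway. Finally, let $\Phi(x\oplus y)$ be the table of truth values that $x,y$ assign to the roots. Then $\Phi$ is of class $\rho$, and $g_{\{\xi,\eta\}}\le_T\Phi(x_\xi\oplus x_\eta)$. If a pathway absorbed $\Phi$, then by Lemma~\ref{lem:pigeon} one of its terms would be closed under $\Phi$ and contain $x_\xi$ for $\delta^+$ many $\xi<\delta^+$. By Lemma~\ref{lem:dominate}(2) that term would be dominating, which is impossible.
\end{proof}

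\begin{proof}[Proof of Theorem~\ref{thm:B}]
Start with Martin's Axiom and $\cont=\aleph_3$. Take $S=\w_1$, $\lambda=\w_2$, $\rho_s=\w^s$, and $c$ as in the first case above. By Lemma~\ref{lem:pathway}, $\PWB$ holds in $V[G]$.

In $V$, let $v_s\sub\w$ code the hereditarily countable structure $F_s$, and fix distinct $y_\xi\in2^\w$ for $\xi<\w_2$. The sets
$$a_{\xi,\eta,k}=\set{(y_\xi\rest l,\,y_\eta\rest l,\,k)}{l\in\w}\qquad(\xi<\eta<\w_2,\ k\in\w)$$
are almost disjoint subsets of a countable set. By almost disjoint coding under Martin's Axiom, it has a subset $b$ such that $b\cap a_{\xi,\eta,k}$ is finite exactly when $k\in v_{c(\{\xi,\eta\})}$.

In $V[G]$, let $e=\{\xi,\eta\}$ and suppose that a $\Sigma_1$-elementary submodel of $H(\w_1)$ contains $b$, $x_\xi\oplus y_\xi$ and $x_\eta\oplus y_\eta$. Then it contains $v_{c(e)}$, hence $F_e$, hence the set of true nodes of $F_e$, hence $g_e$. Lemmas~\ref{lem:pigeon} and~\ref{lem:dominate} now rule out $\MH_1$ as before.
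\end{proof}

\begin{corollary}
For countable ordinals $\nu<\mu$, $\PW_\nu$ implies $\PW_\mu$ if and only if $\mu<\nu\cdot\w$. In particular, the existence of a pathway does not imply $\MH$.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:compose}. For the other, use Theorem~\ref{thm:A} with $\rho=1$ if $\nu=0$, and with $\rho=\nu\cdot\w$ otherwise.
\end{proof}

\section{Finding fragments of $\MH$ in forcing extensions}\label{sec:proj}

\begin{theorem}\label{thm:C}
For every $n\ge1$, there is a cardinal-preserving generic extension of $L$ in which $\dom=\aleph_1$, $\cont=\aleph_2$, $\MH_n$ holds, and $\MH_{n+1}$ fails. For $n=1$, the model can be chosen so that $\MH_2$ also fails in all its extensions by measure algebras.
\end{theorem}

We build a long iteration whose stages are definable in $H(\w_1)$, and stop it as soon as $\w_1$ many $\Sigma_n$-elementary stages have gone by. The list of these stages is then $\Sigma_{n+1}$-definable, and a large $\Sigma_{n+1}$-elementary submodel must reach cofinally many of them.

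We begin with a preparation over $L$. For $t:\w\times2\times\alpha\to2$, write $t_{k,\eps}$ for the function $\beta\mapsto t(k,\eps,\beta)$, and $t\rest\gamma$ for the restriction of $t$ to $\w\times2\times\gamma$. For $z\in2^\w$, define $t^z:\w\times\alpha\to2$ by $t^z(k,\beta)=t(k,z(k),\beta)$.

A condition in $\KK$ consists of a height $\gamma<\w_1$, a nonempty countable set $u\sub\w_3$, and sequences $\seq{T_\alpha}{\alpha\le\gamma}$ and $\seq{B_i}{i\in u}$ such that
\begin{itemize}
\item[$\circ$] $T_\alpha$ is a countable set of functions $\w\times2\times\alpha\to2$, closed under finite changes;
\item[$\circ$] $B_i:\w\times2\times\gamma\to2$, and $B_i\rest\alpha\in T_\alpha$ for all $\alpha\le\gamma$.
\end{itemize}
A stronger condition may increase $\gamma$ and $u$. It keeps the old $T_\alpha$ and extends the old $B_i$.

A new index can be added by copying an old $B_i$. The $B_i$ can be prolonged arbitrarily, by letting each new $T_\alpha$ consist of the finite changes of the functions $B_i\rest\alpha$. Defining the top level in the same way gives a \emph{canonical lower bound} for any descending $\w$-sequence with strictly increasing heights. If the heights are eventually constant, the union is a lower bound. So $\KK$ is $\sigma$-closed. Two conditions with the same $T_\alpha$'s that agree on their common indices are compatible, so $\KK$ is $\aleph_2$-cc by $\ch$ and the $\Delta$-system lemma.

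Let $W$ be a $\KK$-generic extension of $L$, with generic objects $T=\seq{T_\alpha}{\alpha<\w_1}$ and $B=\seq{B_i}{i<\w_3}$. It has the same cardinals and the same countable sequences of ordinals as $L$. Write $B_{i,k,\eps}$ for $(B_i)_{k,\eps}\in2^{\w_1}$, and $=^*$ for equality modulo a finite set.

\begin{lemma}\label{lem:K}
The following hold in $W$.
\begin{enumerate}
\item If $i\ne j$, then $B_{i,k,\eps}\ne^*B_{j,k,\eps}$.
\item Fix $k,\eps,k',\eps'$ and $f,f'\in2^{\w_1}$. Suppose that for each $\alpha<\w_1$ some $t\in T_\alpha$ has $t_{k,\eps}=f\rest\alpha$ and $t_{k',\eps'}=f'\rest\alpha$. Then $f=^*B_{i,k,\eps}$ and $f'=^*B_{i,k',\eps'}$ for some $i$.
\item If $B'$ results from $B$ by replacing the single function $B_{i,k,\eps}$ with the zero function, then $B_{i,k,\eps}\notin L[T,B']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds by genericity.

For (2), suppose $p_0$ forces that $\dot f,\dot f'$ are a counterexample. By $\sigma$-closure, choose a descending sequence of conditions $p_l$ with strictly increasing heights $\gamma_l$ as follows: for every index $i$ of $p_l$, the condition $p_{l+1}$ forces that $(\dot f,\dot f')$ and $(\dot B_{i,k,\eps},\dot B_{i,k',\eps'})$ differ at infinitely many places below $\gamma_{l+1}$. The canonical lower bound forces that the hypothesis of (2) fails at $\alpha=\sup_l\gamma_l$.

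For (3), suppose that a condition $p$ of height $\gamma$ forces $\dot B_{i,k,\eps}$ to be the $\zeta$th element of $L[\dot T,\dot B']$ in its canonical well-order. Flip the value $B_i(k,\eps,\gamma)$ in every condition where it is defined. This is an automorphism of $\KK$, because the $T_\alpha$ are closed under finite changes. It fixes $p$ and does not affect $T$ or $B'$, but it changes $B_{i,k,\eps}$. This is a contradiction.
\end{proof}

We shall also use the standard fact that a Knaster poset adds no new function on $\w_1$ whose proper initial segments all lie in the ground model. Indeed, if $p$ forces $\dot f$ to be such a function, choose $p_\alpha\le p$ deciding $\dot f\rest\alpha$. Uncountably many of the $p_\alpha$ are pairwise compatible, and their decisions cohere to a ground model function $f$. By the ccc, some extension of $p$ forces uncountably many of them into the generic filter, and so forces $\dot f=f$.

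Fix an almost disjoint family $\seq{a_\zeta}{\zeta\in\w\times\w_1}$ of infinite subsets of $\w$ and a bijection $\ell:\w\times\w_1\to L_{\w_1}$, both $\Sigma_1$-definable over $L_{\w_1}$. For $w\sub\w$, define $\dec(w):\w\times\w_1\to2$ by letting $\dec(w)(\zeta)=1$ exactly when $w\cap a_\zeta$ is finite. For $f:\w\times\w_1\to2$, let $\AD(f)$ be the almost disjoint coding poset of \cite{JS}. Its conditions are pairs $(s,F)$ of finite sets $s\sub\w$ and $F\sub f^{-1}(1)$. An extension enlarges both sets without adding to $s$ any point of $\bigcup_{\zeta\in F}a_\zeta$. This poset is $\sigma$-centered, and its generic real $w$ satisfies $\dec(w)=f$. Let $f_T(\zeta)=1$ exactly when $\ell(\zeta)$ has the form $(\alpha,T_\alpha)$.

Let $E$ be the set of nonzero multiples of $\w_2$ below $\w_3$ that have uncountable cofinality. For $\eta<\w_2$, let $\iota_\eta$ be the $<_L$-least injection $\eta\to\w_1$. Over $W$ we define a finite support iteration $\seq{\QQ_j}{j\le\w_3}$ of $\sigma$-centered posets, in which step $i$ adds a real $w_i$. Let $W_j$ be the extension of $W$ by $\QQ_j$, and put
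$$N_j=L[\seq{w_i}{i<j}],\qquad H_j=H(\w_1)^{N_j}.$$
For $\alpha\in E$, let $Z_\alpha\in N_{\alpha+1}$ be the set of all tuples of the following two forms:
\begin{align*}
&(0,w_\alpha,\varphi,x),&&\text{where $x\in H_\alpha$ and $(H_\alpha,\in)\models\varphi(x)$;}\\
&(1,w_\xi,w_\eta,\iota_\eta(\xi)),&&\text{where $\xi<\eta<\w_2$.}
\end{align*}
Members of $2^\w$ code hereditarily countable sets in the usual way. The iterands are as follows.
\begin{itemize}
\item[$\circ$] At step $0$, use $\AD(f_T)$.
\item[$\circ$] At a step $\alpha\in E$, use the Hechler forcing of $N_\alpha$.
\item[$\circ$] The steps $i=\alpha+1+\xi$, with $\alpha\in E$ and $\xi<\w_2$, are \emph{coding steps}. In $N_{\alpha+1}$, take the canonically least surjection from $\w_2$ onto the set of codes for members of $Z_\alpha$, and let $z_i$ be its value at $\xi$. Use $\AD(B_i^{z_i})$.
\item[$\circ$] At all other steps, use Cohen forcing.
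\end{itemize}
Every $\QQ_j$ is Knaster. For $j<\w_3$ it has, by induction, a dense subset of size at most $\aleph_2$, and it forces $\cont\le\aleph_2$. In particular the surjections just mentioned exist.

\begin{lemma}\label{lem:samereals}
The models $W_j$ and $N_j$ have the same reals.
\end{lemma}
\begin{proof}
Code $\seq{w_i}{i<j}$ canonically as a set $A$ of ordinals. The generic filter for each iterand is determined by its real, so $W_j=W[A]$. Thus $W_j$ is the extension of $W$ by the complete subalgebra generated by the Boolean values of the statements $\zeta\in\dot A$ (see \cite[Chapter~15]{Jech}). By the ccc, this is also the $\sigma$-subalgebra they generate. Hence each real of $W_j$ is $\Phi(\chi_A\circ s)$ for some $\w$-sequence $s\in W$ of ordinals and some Borel function $\Phi$ coded in $W$. Both $s$ and the code belong to $L$.
\end{proof}

Consequently $H_j=H(\w_1)^{W_j}$, and $H_j=\bigcup_{i<j}H_i$ whenever $\cf j>\w$.

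Say that $w$ \emph{certifies} $z\in2^\w$ if for every $\alpha<\w_1$ there is a $t\in T_\alpha$ with $\dec(w)\rest(\w\times\alpha)=t^z$. In any extension with the same $\w_1$, the relations ``$y=T_\alpha$'' and ``$g=\dec(w)\rest(\w\times\alpha)$'' are $\Sigma_1$ over $H(\w_1)$ in the parameter $w_0$. So certification is $\Pi_1$ in $w_0$.

\begin{lemma}\label{lem:coding}
Let $\theta\in E$, and let $W'$ be $W_\theta$ or an extension of $W_\theta$ by a measure algebra. In $W'$, a real $z$ is certified by some real if and only if $z=z_i$ for a coding step $i<\theta$.
\end{lemma}
\begin{proof}
If $i$ is a coding step, then $w_i$ certifies $z_i$, as witnessed by $t=B_i\rest\alpha$.

Conversely, suppose that $w$ certifies $z$. Adding a random real if necessary, we may assume that $w$ and $z$ are images of a single random real $y$ over $W_\theta$ under Borel functions coded in $W_\theta$. By Lemma~\ref{lem:samereals}, $w,z\in N_\theta[y]$.

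Let $f_k(\beta)=\dec(w)(k,\beta)$. The proper initial segments of $f_k$ lie in $L$, and $W_\theta[y]$ is a Knaster extension of $W$, so $f_k\in W$. Apply Lemma~\ref{lem:K}(2) to each pair $f_0,f_k$. By Lemma~\ref{lem:K}(1), the resulting index $i$ does not depend on $k$. So $f_k=^*B_{i,k,z(k)}$, and therefore
\begin{equation}\tag{$\ddagger$}
B_{i,k,z(k)}\in N_\theta[y]\quad\text{for all }k.
\end{equation}

Suppose it is false that $i$ is a coding step below $\theta$ with $z_i=z$. If $i$ is a coding step below $\theta$, choose $k$ with $z_i(k)\ne z(k)$. Otherwise let $k=0$. Put $\eps=z(k)$, let $B'$ be as in Lemma~\ref{lem:K}(3), and let $U=L[T,B']$.

In $U$, define an iteration $\QQ'_\theta$ by the same rules, with $B'$ in place of $B$. Each iterand is computed absolutely from $T$, $B'$ and the preceding generic reals. By induction, $\QQ'_\theta$ is therefore dense in the iteration that these rules define from $B'$ in $W$, and we identify the two.

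The rules consult $B_{i,k,\eps}$ only at step $i$, and only if that is a coding step with $z_i(k)=\eps$. So if $i$ is not a coding step below $\theta$, the iterations $\QQ_\theta$ and $\QQ'_\theta$ coincide. Otherwise $\QQ_i=\QQ'_i$, and the generic filter contains a $p\in\QQ_i$ forcing $\dot z_i(k)\ne\eps$. Below $p$ the two iterations are forced to use the same iterand at every step. Induction on $j\in[i,\theta]$ gives coherent isomorphisms between the completions of $\QQ_j$ and $\QQ'_j$ below $p$, which respect the generic reals.

In either case $\seq{w_j}{j<\theta}$ is the sequence of reals given by a filter $G'\in W_\theta$ that is $\QQ'_\theta$-generic over $W$, and hence over $U$. Moreover $y$ is random over $U[G']$. So $N_\theta[y]$ is included in $U[G'][y]$, a Knaster extension of $U$. The proper initial segments of $B_{i,k,\eps}$ lie in $U$, so $(\ddagger)$ gives $B_{i,k,\eps}\in U$. This contradicts Lemma~\ref{lem:K}(3).
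\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In $W_{\w_3}$, consider the ordinals $\alpha\in E$ with $H_\alpha\prec_{\Sigma_n}H_{\w_3}$. Each $H_\alpha$ with $\alpha<\w_3$ has size at most $\aleph_2$, so the L\"owenheim--Skolem argument shows that these ordinals are unbounded in $\w_3$. They are also closed under suprema of increasing $\w_1$-sequences. Let $C$ be the set of the first $\w_1$ of them, and let $\theta=\sup C$. Then $\theta\in E$ and $H_\theta\prec_{\Sigma_n}H_{\w_3}$, whence
$$C=\set{\alpha\in E\cap\theta}{H_\alpha\prec_{\Sigma_n}H_\theta}\in W_\theta.$$

Our model is $W_\theta$. There $\cont=\aleph_2$, and $H(\w_1)=\bigcup_{\alpha\in C}H_\alpha$. For $\alpha\in C$ the real $w_\alpha$ dominates $H_\alpha\cap\w^\w$, so $\seq{H_\alpha}{\alpha\in C}$ witnesses $\MH_n$. The set $C^*=\set{w_\alpha}{\alpha\in C}$ is dominating and is well-ordered by $<^*$ in type $\w_1$. Thus $\dom=\aleph_1$.

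From here on, definability refers to $H(\w_1)$ with the parameter $w_0$. Let $Z=\bigcup_{\alpha\in E\cap\theta}Z_\alpha$. By Lemma~\ref{lem:coding}, a set belongs to $Z$ exactly when it has a code that is certified by some real. So $Z$ is $\Sigma_2$, and so is $E^*=\set{w_\alpha}{\alpha\in E\cap\theta}$.

We claim that $C^*$ is $\Sigma_{n+1}$. If $n=1$, then $C^*=E^*$ by L\'evy--Shoenfield absoluteness. Let $n\ge2$. A substructure is $\Sigma_n$-elementary exactly when all its $\Pi_n$ truths remain true in the larger structure. Hence $h\in C^*$ if and only if $h\in E^*$ and
$$\forall\varphi\in\Pi_n\ \forall x\ \big[(0,h,\varphi,x)\in Z\ \rightarrow\ H(\w_1)\models\varphi(x)\big].$$
The displayed formula is $\Pi_n$, because $Z$ is $\Sigma_2$ and satisfaction for $\Pi_n$ formulas is $\Pi_n$. This proves the claim.

Suppose now that $\MH_{n+1}$ holds. By Lemma~\ref{lem:pigeon}, there is an $M\prec_{\Sigma_{n+1}}H(\w_1)$ containing $w_0$ such that $M\cap\w^\w$ is not dominating and $Y=\set{\xi<\w_2}{w_\xi\in M}$ has size $\aleph_2$. Choose $\eta\in Y$ with $Y\cap\eta$ uncountable. For $\xi\in Y\cap\eta$, the ordinal $\iota_\eta(\xi)$ is the unique $\nu$ with $(1,w_\xi,w_\eta,\nu)\in Z$, and so it belongs to $M$. As $M$ is transitive, $\w_1\sub M$.

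For each $\nu<\w_1$, there is a $<^*$-increasing $\nu$-sequence of members of $C^*$. Being such a sequence is a $\Sigma_{n+1}$ property, since $H(\w_1)$ satisfies Collection. So $M$ contains such a sequence, and by transitivity it contains all its terms. Thus $M\cap C^*$ is cofinal in $C^*$ and is dominating. This contradiction shows that $\MH_{n+1}$ fails.

Finally, let $n=1$ and pass to an extension of $W_\theta$ by a measure algebra. The sets $Z$ and $C^*=E^*$ are still $\Sigma_2$ by Lemma~\ref{lem:coding}, and $C^*$ is still dominating. So the last two paragraphs apply unchanged.
\end{proof}

For a ccc poset $\PP$, the principle $\MH(\PP)$ of \cite{BBD} asks for an increasing chain, of uncountable cardinal length, of transitive models $M_\alpha$ of $\zfc^-$. The union must be countably closed and include $\PP$, and the reals of $M_\alpha$ must not dominate those of $M_{\alpha+1}$. Moreover $\PP\cap M_\alpha$ must belong to $M_\alpha$ and be completely embedded in $\PP$, and each of its names in $M_\alpha$ for a member of $\w^\w$ must be forced to be dominated by a function in $M_\alpha$. As in the proof of \cite[Lemma~4.3]{BBD}, we take completeness to refer to the maximal antichains that lie in $M_\alpha$. Let $\BB_\mu$ be the measure algebra for adding $\mu$ random reals, with Borel codes as conditions.

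\begin{corollary}
It is consistent that, for every infinite $\mu$, the principle $\MH(\BB_\mu)$ holds and $\BB_\mu$ forces $\MH$ to fail.
\end{corollary}
\begin{proof}
By \cite[Theorem~4.4]{BBD}, $\MH(\BB_\mu)$ holds after a finite support ccc iteration whose length has uncountable cofinality and which adds unbounded reals cofinally often. The model of Theorem~\ref{thm:C} for $n=1$ is obtained from $W$ in this way.
\end{proof}

The trivial poset is also a counterexample in this model, with the chain $\seq{H_\alpha}{\alpha\in C}$. So the negative answer to \cite[Question~4.2]{BBD} does not depend on how completeness is read.

We close with the step from the $\MH_n$ to $\MH$. When Skolem functions are definable, there is no further gap.

\begin{proposition}
Suppose that every projective relation has a projective uniformization. If $\MH_n$ holds for all $n$, then $\MH$ holds.
\end{proposition}
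\begin{proof}
Fix Skolem functions $f_k$, $k\in\w$, for second-order arithmetic, all definable from one real $z$. Let $\seq{M^n_\alpha}{\alpha<\kappa_n}$ witness $\MH_n$, with $z\in M^n_0$. For each $k$ and all large $n$, every $M^n_\alpha$ is closed under $f_k$. Take a free ultrafilter $\mathcal U$ on the positive integers, and for $F\in\prod_n\kappa_n$ put
$$R_F=\set{x\in\w^\w}{x\in M^n_{F(n)}\text{ for $\mathcal U$-almost all }n}.$$
Then $R_F$ is closed under every $f_k$. By the Tarski--Vaught test, the sets coded by its members form an elementary submodel of $H(\w_1)$, whose reals are $R_F$. This set is not dominating, since it is covered by countably many non-dominating sets. The $R_F$ increase along the linear order $\prod_n\kappa_n/\mathcal U$ and cover $\w^\w$. Any well-ordered cofinal subset of that order gives a witness to $\MH$.
\end{proof}

We have not been able to decide whether the hypothesis is needed.

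\begin{question}
Is it consistent that $\MH_n$ holds for every $n$ while $\MH$ fails?
\end{question}

\end{document}
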